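# Efficient dating of level shifts in arbitrary stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the times of level shifts can be estimated from a single series as accurately as if the law of the noise and the heights of the shifts were known. The noise only has to be strictly stationary. No moments, densities, mixing conditions or time series models are needed. Our procedure starts from the two-sample Hodges–Lehmann estimator and trains itself on artificial shifts inserted into the observed series. It recovers, in total variation, the posterior distribution of an oracle. This yields efficient estimators for every bounded loss function, and confidence sets with exact asymptotic coverage and the size of the oracle's sets. The same holds for arbitrary changes between independent ergodic processes. Two counterexamples show that, at this level of generality, the heights have to be fixed and the number of shifts has to be given.

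**Key words:** Adaptive estimation; Change-point estimation; Confidence set; Exponential weights; Hodges–Lehmann estimator; Pitman estimator; Stationary process.

## 1 Introduction

Once a time series is found to change its level, one wants to know when it did so and how certain that date is. In applications the noise is serially dependent, often heavy-tailed, and rarely described by a trusted model. Dehling, Fried & Wendler (2020) built a test for this situation from the two-sample Hodges–Lehmann estimator. They dated the shift by the maximizer of their statistic, and left open the treatment of several shifts in dependent data. We determine how accurately shifts can be dated, and show that this accuracy can be reached without any knowledge of the noise.

We observe $X_1,\dots,X_n$, where
$$X_t=\mu_i+Y_t,\qquad k_i<t\le k_{i+1},\quad i=0,\dots,r.$$
Here $(Y_t:t\in\mathbb Z)$ is a strictly stationary real process, $k_0=0$, $k_{r+1}=n$, and $k_i/n\to\tau_i$ with $0<\tau_1<\dots<\tau_r<1$. The levels are fixed and the heights $\mu_i-\mu_{i-1}$ are nonzero. The law of the noise, the levels and the change-points $k_1,\dots,k_r$ are unknown.

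The customary estimators maximize cumulative sums of the observations or of their ranks. Under various dependence conditions their errors are bounded in probability; see Lavielle & Moulines (2000), Ben Hariz, Wylie & Zhang (2007), Betken (2017) and Gerstenberger (2018). Confidence intervals around particular estimators are given by Cho & Kirch (2022), Cai & Zhou (2026) and Liu & Liu (2026). For ergodic data without further conditions, Khaleghi & Ryabko (2016) obtain errors of order $o(n)$. These results do not identify the best attainable error distribution, and Section 3 shows that the customary estimators can be far from it.

The natural benchmark is an oracle. Fix $i$, and let $Q_j$ be the law of the doubly infinite sequence that equals $\mu_{i-1}+Y_t$ for $t\le j$ and $\mu_i+Y_t$ for $t>j$. The oracle knows all the laws $Q_j$ and observes the whole sequence with $j=k_i$. Its posterior distribution under a flat prior is
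$$\pi_j=\frac{dQ_j}{d\nu},\qquad \nu=\sum_{l\in\mathbb Z}Q_l .$$
Lemma 2 shows that $\pi=(\pi_j)$ is always a well-defined probability vector. For independent observations with known distributions, inference of this kind goes back to Hinkley (1970) and Cobb (1978).

The closest earlier work is Ritov (1990). For independent observations and small changes within a regular family, he showed that the distributions need not be known for efficient estimation. We know of no adaptation result for dating changes in dependent noise without a model. The following theorem, a consequence of the more general Theorem 3, gives one for all stationary processes.

**Theorem 1.** *Let $(Y_t)$ be any strictly stationary process. The procedure of Section 2, which uses only $X_1,\dots,X_n$ and $r$, returns for each shift a probability vector $\hat\pi$ on the possible dates such that*
$$E\sum_{j\in\mathbb Z}|\hat\pi_j-\pi_j|\longrightarrow0 .$$
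*The number $r$ need not be known if, for some $\epsilon>0$ and all $i$,*
$$\operatorname{Cov}\{\arctan(\mu_i+Y_0),\arctan(\mu_i+Y_t)\}=O(t^{-\epsilon}).\tag{1}$$

The first assertion allows arbitrarily heavy tails, discrete or singular distributions, long memory, deterministic dynamics and stationary patterns of additive outliers. Condition (1) holds for the near epoch dependent processes of Dehling et al. (2020), by the covariance inequalities of Borovkova, Burton & Dehling (2001). It also holds for instantaneous functions of Gaussian processes with polynomially decaying correlations.

One can use $\hat\pi$ just as the oracle would use $\pi$. Given a loss function $\rho:\mathbb Z\to[0,1]$, let $\hat k_i$ be the smallest minimizer of $a\mapsto\sum_j\hat\pi_j\rho(a-j)$ in the window on which $\hat\pi$ is constructed. The risk of the oracle's Pitman estimator is
$$R=E\inf_{a\in\mathbb Z}\sum_j\pi_j\,\rho(a-j).$$
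For $0<\alpha<1$, form a set $\hat C_i$ by collecting dates in order of decreasing $\hat\pi_j$, earlier dates first in case of ties, until their mass reaches $1-\alpha$. The last date is included with the probability that makes the expected mass exactly $1-\alpha$. Averaged over this randomization, the size of $\hat C_i$ is $s_\alpha(\hat\pi)$, where
$$s_\alpha(\pi)=\min\Big\{\sum_j\chi_j:\ 0\le\chi_j\le1,\ \sum_j\chi_j\pi_j\ge1-\alpha\Big\}.$$

**Corollary 1.** *In the setting of Theorem 1 the following hold.*

*(i) $E\rho(\hat k_i-k_i)\to R$.*

*(ii) No estimator does better, even if it knows the law of the noise, the levels and the other change-points. More precisely, let $E_j$ denote expectation when the $i$-th shift is moved to $j$, and let $L\to\infty$ with $L=o(n)$. Then all estimators $\bar k$ satisfy*
$$\liminf_{n\to\infty}\frac1{2L+1}\sum_{|j-k_i|\le L}E_j\,\rho(\bar k-j)\ge R .$$

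*(iii) $\operatorname{pr}(k_i\in\hat C_i)\to1-\alpha$, and $s_\alpha(\hat\pi)-s_\alpha(\pi)\to0$ in probability.*

There are three obstacles to these results. Each shift is observed only once. The ergodic theorem comes without a rate, so no bandwidth or model order can be tuned to the accuracy of empirical averages. Finally, the oracle can depend discontinuously on the height, which is itself estimated at an unknown rate.

We obtain training examples by inserting shifts into the neighbouring data. Training on simulated changes was proposed by Li, Fearnhead, Fryzlewicz & Wang (2024). Rates in the ergodic theorem are replaced by a pathwise regret bound and an average over the length of the training sample. This device comes from universal prediction; see Morvai, Yakowitz & Algoet (1997) and Cesa-Bianchi & Lugosi (2006). The third obstacle needs a further step. The error of the Hodges–Lehmann estimator does not depend on the height, so it can be observed in the training data. We first learn how many digits of the estimated height can be trusted, and then train against all heights compatible with these digits.

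The next theorem shows that the two remaining restrictions cannot simply be removed. Its second part is an analogue for level shifts of a result of Ryabko (2010).

**Theorem 2.** *(i) Consider one shift from level $0$ to level $\Delta_n$, where $0\ne\Delta_n\to0$, at a time $k$ that is uniform on $\{1,\dots,n-1\}$. For every sequence of estimators $\bar k$ there are independent, identically distributed noise variables and a subsequence of sample sizes with the following property. Along this subsequence $|\bar k-k|\to\infty$ in probability, while an estimator that knows the noise law equals $k$ with probability tending to one.*

*(ii) Suppose that a sequence of tests rejects with probability tending to one whenever $r=1$ and the noise is stationary and ergodic. Then, for $r=0$ and some stationary ergodic noise, the upper limit of its rejection probability is one.*

## 2 Main Mathematical Results

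### 2.1 Spliced processes

We first consider a single change, in a setting that also covers changes other than level shifts.

**Definition 1.** Let $(Y_t,Y'_t)_{t\in\mathbb Z}$ be stationary. The *splice* $X^j$ is the sequence that equals $Y_t$ for $t\le j$ and $Y'_t$ for $t>j$. Its law is $Q_j$, and $\pi_j=dQ_j/d\nu$ with $\nu=\sum_lQ_l$.

**Assumption 1.** One of the following holds, and we know which.

(A) $Y'_t=Y_t+\Delta$ for a constant $\Delta\ne0$.

(B) $Y$ and $Y'$ are independent, ergodic and have different laws.

Put $u(x)=(2/\boldsymbol\pi)\arctan x$, where $\boldsymbol\pi=3.14\ldots$, so that $u$ is $1$-Lipschitz with values in $(-1,1)$. To a sequence $u_t\in[-1,1]$ we attach *features* $z_t$. In case (A), $z_t=u_t$. In case (B),
$$z_t=\{2^{-l}\varphi_l(u_t,\dots,u_{t-l+1})\}_{l\ge1}\in\ell^2 .$$
Here $\varphi_1,\varphi_2,\dots$ runs through all monomials, repetitions being allowed, and $\varphi_l$ has degree at most $l$. Unavailable arguments are set to zero. The features of a real sequence $(x_t)$ are those of $u(x_t)$.

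We have $\|z_t\|\le1$. Changing all $u_t$ by at most $\delta$ changes $z_t$ by at most $2\delta$. Arbitrary changes at times up to $t-s$ change $z_t$ by at most $2^{1-s}$; we call these *edge effects*, and note that they are summable.

By the ergodic theorem, forward and backward averages of the features of $Y$ converge almost surely to a shift invariant limit $m$. Those of $Y'$ converge to a limit $m'$. Almost surely $m\neq m'$. In case (A) this holds because $u$ is strictly increasing, and in case (B) because moments determine a law on a cube.

**Definition 2.** Given $(u_t:|t|\le2H)$, let $\hat m$ and $\hat m'$ be the averages of $z_t$ over $t<-H$ and over $t>H$. The *two-means rule* returns the smallest $j\in\{-H,\dots,H\}$ that minimizes
$$\sum_{t\le j}\|z_t-\hat m\|^2+\sum_{t>j}\|z_t-\hat m'\|^2 .$$

### 2.2 Learning the posterior distribution

Let $M$ be a positive integer, $B=4M+1$ and $T=\lceil\exp(M^2)\rceil$. A *window* is a vector $x=(x_t:|t|\le2M)$. Its digitized version $[x]$ has the entries $\lfloor Mu(x_t)\rfloor/M$. For windows $a$ and $b$, we write $a|_jb$ for the window that equals $a$ up to time $j$ and $b$ afterwards. The $j$-th unit vector is $1_j$.

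A *rule* maps digitized windows to probability vectors on $\{-2M,\dots,2M\}$ whose entries are multiples of $M^{-2}$. The set $\mathcal E$ of all rules is finite, with $\log|\mathcal E|=\exp\{O(M\log M)\}$. Hence
$$\delta_M=(\log|\mathcal E|+1)\,T^{-1/2}\quad\text{satisfies}\quad M\delta_M\to0.\tag{2}$$

**Definition 3.** For a finite set $\mathcal F$ and losses $\ell_1,\dots,\ell_{T-1}:\mathcal F\to[0,2]$, let $\mathcal W(\ell_1,\dots,\ell_{T-1})$ be the probability vector on $\mathcal F$ with entries
$$\frac1T\sum_{J=0}^{T-1}\frac{\exp\{-T^{-1/2}\sum_{s=1}^J\ell_s(f)\}}{\sum_{g\in\mathcal F}\exp\{-T^{-1/2}\sum_{s=1}^J\ell_s(g)\}},\qquad f\in\mathcal F .$$

Let $\tilde k$ be a preliminary estimator of the change-point. In case (A) the procedure has four steps.

*Step 1: windows.* Draw $U$ uniformly from $\{-M,\dots,M\}$, independently of everything else, and put $c=\tilde k+U$. Define the windows
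$$x=(X_{c+t}),\qquad a_s=(X_{c+t-sB}),\qquad b_s=(X_{c+t+sB}),\qquad s\ge1 .$$

*Step 2: the height and its accuracy.* For a window $a$ let
$$\mathrm{HL}(a)=\operatorname{Med}\{a_t-a_{t'}:\ M<t\le2M,\ -2M\le t'<-M\}.$$
Put $\hat\Delta=\mathrm{HL}(x)$ and $\eta_s=\mathrm{HL}(a_s)$. On the set of accuracy levels $q\in\{1,\dots,M\}$ define
$$d_s(q)=1\{|\eta_s|>2^{-q}\}+1/q,\qquad w_s=\mathcal W(d_{s+1},\dots,d_{s+T-1}).$$

*Step 3: training.* For a rule $e$ and an open interval $I$ of heights, let
$$\ell_s(e,I)=\frac1{2M+1}\sum_{|j|\le M}\ \sup_{h\in I}\big\|e[a_s|_j(a_s+h)]-1_j\big\|_2^2 .$$
For $p\in\mathbb Z$ put $I_{q,p}=\big((p-2)2^{-q},(p+2)2^{-q}\big)$. Let $\bar e_{q,p}$ be the mixture of all rules with the weights
$$\mathcal W\{w_s(q)\,\ell_s(\cdot,I_{q,p}):\ s=1,\dots,T-1\}.$$

*Step 4: output.* Let $\hat p(q)$ be an integer nearest to $2^q\hat\Delta$, and set
$$(\hat\pi_{c+j})_{|j|\le2M}=\sum_{q=1}^Mw_0(q)\,\bar e_{q,\hat p(q)}[x].$$

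In case (B) we omit Step 2 and use the losses
$$\ell_s(e)=\frac1{2M+1}\sum_{|j|\le M}\|e[a_s|_jb_s]-1_j\|_2^2 .$$
The output is $\bar e[x]$, where $\bar e$ is the mixture with weights $\mathcal W(\ell_1,\dots,\ell_{T-1})$.

In both cases $\hat\pi$ vanishes outside the window. Digitization is right-continuous, so suprema over open intervals of heights can be restricted to rational values and are measurable. Whenever a step calls for observations outside the sample, the output is arbitrary.

**Theorem 3.** *Let Assumption 1 hold and let $M=M_n\to\infty$. Suppose that the data coincide with the splice $X^k$, $k=k_n$, at all times within distance $2TB$ of $k$, and that $\tilde k-k=O_{\rm pr}(1)$. Then*
$$E\|\hat\pi-\pi(X^k)\|_1\to0,$$
*and assertions (i) and (iii) of Corollary 1 hold for this change-point.*

**Remark 1.** The sequence $M_n$ may grow arbitrarily slowly. Given a preliminary estimator, the theorem therefore applies to any change whose distance from its neighbours tends to infinity at a known rate, however slow.

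### 2.3 Several change-points

Compute the features of $X_1,\dots,X_n$. Choose $k'_1<\dots<k'_r$ to minimize the residual sum of squares when the features are fitted by their segment means. If $r$ is unknown in Theorem 1, add the penalty $rn/\log n$ and minimize over $r$ as well. With $k'_0=0$ and $k'_{r+1}=n$, let $H=\lfloor\min_i(k'_{i+1}-k'_i)/3\rfloor$. The preliminary estimator $\tilde k_i$ is the date returned by the two-means rule on the stretch centred at $k'_i$.

We then apply Section 2.2 to each $\tilde k_i$, with $M=\lfloor(\log n)^{1/2}/2\rfloor$. Version (A) is the procedure of Theorem 1. Version (B) handles arbitrary changes in distribution, including those that affect only the serial dependence.

**Theorem 4.** *Let $X_t=Y^{(i)}_t$ for $k_i<t\le k_{i+1}$, where $Y^{(0)},\dots,Y^{(r)}$ are independent stationary ergodic processes and consecutive ones have different laws. Let $r$ be known and $k_i/n\to\tau_i$ as before. Then the conclusions of Theorem 1 and Corollary 1 hold, with the oracle that knows the laws of all these processes.*

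## 3 Examples

We take one shift of height $\Delta$, starting from level zero, and the loss $\rho(j)=1\{j\ne0\}$.

*Gaussian autoregression.* Let $Y$ be a Gaussian first order autoregression with unit variance and coefficient $\phi\in[0,1)$. Under $Q_0$ and for $j\neq0$, the variable $\log(\pi_j/\pi_0)$ is normal with mean $-\Delta^2V_j/2$ and variance $\Delta^2V_j$, where
$$V_j=|j|\,\frac{1-\phi}{1+\phi}+\frac{2\phi}{1-\phi^2}.$$
Indeed, $V_j$ is the quadratic form of the tridiagonal inverse covariance matrix at the indicator of $|j|$ consecutive times. Consequently
$$R\le2\sum_{j\ge1}e^{-\Delta^2V_j/8}\le\frac{16(1+\phi)}{\Delta^2(1-\phi)}\exp\Big\{-\frac{\Delta^2\phi}{4(1-\phi^2)}\Big\}.$$
For $\Delta=1$ and $\phi=0.99$, our estimator thus finds the exact date with limiting probability above $0.98$. The least squares estimator can asymptotically be exact only if $X_k$ lies on the correct side of the midpoint of the two levels. This has probability below $0.70$. Very strong autocorrelation makes dating easier, although it makes testing harder.

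*A process that is not strongly mixing.* Let $Y_t=Y_{t-1}/2+\xi_t$, where the $\xi_t$ are independent and uniform on $\{0,1\}$, and let $0<|\Delta|<1$. The first time at which $X_t-X_{t-1}/2\notin\{0,1\}$ is $k+1$. Hence $\pi$ is a point mass, and $\operatorname{pr}(\hat k=k)\to1$, although the procedure knows nothing of the recursion.

*Counts.* Let the $Y_t$ be independent Poisson variables. Then $R>0$ for $\Delta=1$, whereas $R=0$ for every non-integer $\Delta$. The oracle is therefore discontinuous in the height. This is why Step 3 uses intervals of heights.

Our results are asymptotic for each fixed noise law, and we claim no rate of convergence. The class $\mathcal E$ is far too large for practical computation, and we report no simulations. The inequality that drives the method, Lemma 4, holds in finite samples for any smaller library of rules.

## Appendix 1: auxiliary results

Assumption 1 is in force in Lemmas 1–3. We write $\theta$ for the shift, $(\theta x)_t=x_{t+1}$.

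**Lemma 1.** *(i) Let $|j|\le H$ and $\gamma=\|m-m'\|>0$. Suppose that the averages of $z_t$ over $t<-H$ and over all intervals $(j-l,j]$ with $L<l\le H+j$ are within $\gamma/5$ of $m$. Suppose also that the averages over $t>H$ and over all intervals $(j,j+l]$ with $L<l\le H-j$ are within $\gamma/5$ of $m'$. Then the two-means rule returns a value within distance $L$ of $j$.*

*(ii) For every $\epsilon>0$ there are $L$ and $\delta>0$ such that, for all large $H$ and each $|j|\le H$, the following event has probability at least $1-\epsilon$. For every input with $\max_{|t|\le2H}|u_t-u(X^j_t)|\le\delta$, the two-means rule returns a value within distance $L$ of $j$.*

*Proof.* (i) Moving the split from $j$ to $j+l$ increases the criterion by
$$l\,(\|\bar z-\hat m\|^2-\|\bar z-\hat m'\|^2),$$
where $\bar z$ is the average over $(j,j+l]$. For $l>L$ we have $\|\bar z-\hat m\|\ge3\gamma/5$ and $\|\bar z-\hat m'\|\le2\gamma/5$, so the increase is positive. The case $j-l$ is symmetric.

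(ii) Choose $\delta$ with $\operatorname{pr}(\gamma<20\delta)\le\epsilon/2$. First compute the averages in (i) from the features of $Y$ to the left of $j$ and from those of $Y'$ to the right. By stationarity and the ergodic theorem, for large $L$ and $H$ they are all within $\delta$ of their limits with probability at least $1-\epsilon/2$. Edge effects add at most $\delta$ if $L$ and $H$ are large, and the perturbation adds at most $2\delta$. Since $4\delta\le\gamma/5$, part (i) applies. ∎

**Lemma 2.** *The measure $\nu$ is $\sigma$-finite. Almost everywhere, $\sum_j\pi_j=1$ and $\pi_j(\theta x)=\pi_{j+1}(x)$. Let $N$ be uniform on $\{-M,\dots,M\}$ and independent of $(Y,Y')$. Then the conditional law $\pi^M$ of $N$ given $X^N$ satisfies*
$$E\|\pi^M-\pi(X^N)\|_1\to0\qquad(M\to\infty).$$

*Proof.* Under each $Q_j$, the limits $m$ and $m'$ are shift invariant functions of the observed sequence. Consider the function of $j\in\mathbb Z$ that vanishes at zero and has the increments $\|z_j-m\|^2-\|z_j-m'\|^2$. By the ergodic theorem it tends to $+\infty$ in both directions. Its smallest minimizer $\kappa$ satisfies $\kappa(\theta x)=\kappa(x)-1$. Hence
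$$\nu(\kappa=l)=\sum_jQ_0(\kappa=l-j)=1$$
for all $l$, and $\nu$ is $\sigma$-finite. The two identities follow because $\nu=\sum_jQ_j$ and $\theta$ maps $Q_{j+1}$ to $Q_j$.

By Bayes' formula, $\pi^M$ is $\pi$ conditioned on $\{-M,\dots,M\}$. Thus
$$E\|\pi^M-\pi(X^N)\|_1=\frac2{2M+1}\sum_{|l|\le M}E\sum_{j:\,|j+l|>M}\pi_j(X^0).$$
This tends to zero, since $j\mapsto E\pi_j(X^0)$ is a probability vector. ∎

In the next lemma $N$ is as in Lemma 2. We let $x^h$ be the window of $X^N$ with $h$ added to all entries after time $N$.

**Lemma 3.** *For every $\epsilon>0$ there are $\delta>0$ and nonrandom rules $e_M\in\mathcal E$ such that*
$$\limsup_{M\to\infty}E\sup_{|h|<\delta}\|e_M[x^h]-\pi^M\|_1\le\epsilon .$$

*Proof.* The entries of $[x^h]$ differ from $u(X^N_t)$ by at most $|h|+1/M$. Apply Lemma 1(ii) with $H=M$. It gives $L$ and $\delta$ such that, for large $M$ and with probability at least $1-\epsilon$, the two-means rule applied to $[x^h]$ is within distance $L$ of $N$ for all $|h|<\delta$.

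Continuous functions of finitely many coordinates $u(x_t)$ are dense in $L^1(\sum_{|l|\le L}Q_l)$. We truncate $\pi$ to finitely many dates, approximate its entries, and project onto the simplex. This yields an integer $K$ and a continuous map $\psi$ from $[-1,1]^{2K+1}$ to the probability vectors on $\{-K,\dots,K\}$ such that
$$\sum_{|l|\le L}\int\big\|\psi\{u(x_{-K}),\dots,u(x_K)\}-\pi(x)\big\|_1\,Q_l(dx)\le\epsilon.\tag{3}$$

For $M\ge K$ define $e_M$ as follows. Find a centre with the two-means rule, and apply $\psi$ to the $2K+1$ entries around it. Translate the resulting vector to that centre, and round it to a probability vector with entries in $M^{-2}\mathbb Z$. Rounding costs at most $B/M^2$ in $\ell^1$.

The map $\psi$ is uniformly continuous. So, after decreasing $\delta$ and for large $M$, replacing $[x^h]$ by $u(X^N)$ in its argument costs at most $\epsilon$. On the event above the centre is $N+l$ for some $|l|\le L$, and $\theta^{N+l}X^N$ has the law $Q_{-l}$. Bounding the error by the sum over these $l$ and using (3), we obtain
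$$E\sup_{|h|<\delta}\|e_M[x^h]-\pi(X^N)\|_1\le2\epsilon+\epsilon+\epsilon+o(1).$$
Lemma 2 completes the proof, after renaming $\epsilon$. ∎

**Lemma 4.** *Let $(\ell_s:s\in\mathbb Z)$ be a stationary sequence of random functions $\mathcal F\to[0,2]$, and let $v=\mathcal W(\ell_1,\dots,\ell_{T-1})$. Then*
$$E\sum_fv(f)\ell_0(f)\le\min_fE\ell_0(f)+(\log|\mathcal F|+1)\,T^{-1/2}.$$

*Proof.* We use Theorem 2.2 of Cesa-Bianchi & Lugosi (2006), rescaled to losses in $[0,2]$. It states that, for any functions $g_1,\dots,g_T:\mathcal F\to[0,2]$ and $\lambda>0$, the probability vectors $v_t\propto\exp(-\lambda\sum_{s<t}g_s)$ satisfy
$$\sum_{t=1}^T\sum_fv_t(f)g_t(f)\le\min_f\sum_{t=1}^Tg_t(f)+\frac{\log|\mathcal F|}\lambda+\frac{\lambda T}2 .$$
Take $g_t=\ell_{T-t}$ and $\lambda=T^{-1/2}$. By stationarity, the $t$-th term on the left has the same expectation as $\ell_0$ integrated against the term $J=t-1$ of Definition 3. Now take expectations and divide by $T$. ∎

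**Lemma 5.** *For every stationary process, $\mathrm{HL}\{(Y_t)_{|t|\le2M}\}\to0$ in probability as $M\to\infty$.*

*Proof.* Let $F$ be the conditional law of $Y_0$ given the invariant $\sigma$-field. The empirical laws of both outer blocks converge weakly to $F$, in probability. Hence the empirical law of the pairwise differences converges to the law $G$ of the difference of two independent draws from $F$. This law is symmetric and charges every neighbourhood of zero. Thus $G[\epsilon,\infty)=G(-\infty,-\epsilon]<1/2$ for all $\epsilon>0$, and the portmanteau theorem gives the claim. ∎

**Lemma 6.** *In the settings of Theorems 1 and 4, the estimators of Section 2.3 satisfy $\tilde k_i-k_i=O_{\rm pr}(1)$. Under (1), the penalized criterion selects the true $r$ with probability tending to one.*

*Proof.* Let $m_i$ be the limit of the feature averages in regime $i$, and put $m(t)=m_i$ for $k_i<t\le k_{i+1}$. By the ergodic theorem and the summability of edge effects,
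$$S_n=\max_A\Big\|\sum_{t\in A}\{z_t-m(t)\}\Big\|=o_{\rm pr}(n),$$
where $A$ runs through the subintervals of $\{1,\dots,n\}$.

The residual sum of squares of a segmentation equals
$$\sum_t\|z_t\|^2-\sum_A\frac1{|A|}\Big\|\sum_{t\in A}z_t\Big\|^2,$$
where $A$ now runs through its segments. Suppose that there are $r'$ breaks. Up to a term that does not depend on the segmentation, this sum differs by at most $2(r'+1)S_n$ from the residual sum of squares of the noiseless sequence $m(t)$.

The noiseless sum vanishes at the true segmentation. For small $\epsilon$, it is at least $\lfloor\epsilon n\rfloor\|m_i-m_{i-1}\|^2/2$ if no break lies within distance $\epsilon n$ of $k_i$. Hence $k'_i-k_i=o_{\rm pr}(n)$ for all $i$.

It follows that $H/n$ converges in probability to a positive constant. With probability tending to one, the stretch centred at $k'_i$ contains no change other than $k_i$, and $|k'_i-k_i|\le H$. Its outer averages converge because $S_n=o_{\rm pr}(n)$. The averages over intervals adjacent to $k_i$ are controlled by stationarity and the ergodic theorem. Lemma 1(i) now gives $\tilde k_i-k_i=O_{\rm pr}(1)$.

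Under (1), where we may assume $\epsilon<1$, the $m_i$ are constants and the partial sums in each regime have variance $O(n^{2-\epsilon})$. Apply Chebyshev's inequality at $\lceil\log^2n\rceil$ equally spaced times, and use the boundedness of the features in between. This gives $S_n=o_{\rm pr}(n/\log n)$.

For $r'>r$, the additional penalty $(r'-r)n/\log n$ then exceeds $2(r'+r+2)S_n$, simultaneously for all such $r'$ and with probability tending to one. For $r'<r$, the noiseless sum is at least a positive multiple of $n$. So the true $r$ is selected. ∎

## Appendix 2: proofs of the main theorems

*Proof of Theorem 3.* We first reduce the problem to a Bayesian one. Put $N=k-c=(k-\tilde k)-U$. Given all the data and the processes $Y$ and $Y'$, the law of $N$ is within total variation distance $\min\{1,|\tilde k-k|/(2M+1)\}$ of the uniform law on $\{-M,\dots,M\}$. The expectation of this bound tends to zero. When $|N|\le M$, the procedure uses only observations that agree with $X^k$.

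All quantities of interest are bounded, or are probabilities. We may therefore assume that $N$ is uniform and independent of $(Y,Y')$, and move the origin to $c$. By stationarity, we then observe $X^N$, where $N$ is still independent of $(Y,Y')$ and this pair has its original law. From now on $\pi=\pi(X^N)$.

*Case (A).* Define $a_s=(Y_{t-sB})_{|t|\le2M}$ for all $s\in\mathbb Z$, and extend the definitions of $\eta_s$, $d_s$, $w_s$ and $\ell_s$ accordingly. These sequences are jointly stationary in $s$. For $s\ge1$ the windows $a_s$ are the observed ones, so $w_0$ and $\bar e_{q,p}$ are functions of $X^N$. They are also functions of $Y$ alone. The observed window is $x=a_0|_N(a_0+\Delta)$, and therefore
$$\hat\Delta=\Delta+\eta_0 .$$
Lemmas 4 and 5 give
$$\omega_M:=E\sum_qw_0(q)d_0(q)\le\min_{q\le M}\{\operatorname{pr}(|\eta_0|>2^{-q})+1/q\}+\frac{\log M+1}{T^{1/2}}\longrightarrow0.\tag{4}$$

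Let $\mathcal P_q=\{p\in\mathbb Z:|p-2^q\Delta|\le3/2\}$. This set is nonrandom and has at most four elements. If $|\eta_0|\le2^{-q}$, then $\hat p(q)\in\mathcal P_q$. For $p\in\mathcal P_q$ we have
$$\Delta\in I_{q,p}\subset(\Delta-2^{2-q},\Delta+2^{2-q}).$$

Fix $\epsilon>0$, take $\delta$ and $e_M$ from Lemma 3, and put
$$D_q=\sup_{|h|<2^{2-q}}\|e_M[x^h]-\pi^M\|_1\le2 .$$
Let $p\in\mathcal P_q$. We use, in turn, the independence of $N$ and $Y$ together with $\Delta\in I_{q,p}$, then the convexity of $\ell_0(\cdot,I_{q,p})$ together with Lemma 4, and then the independence once more. This gives
$$\begin{aligned}
E\,w_0(q)\|\bar e_{q,p}[x]-1_N\|_2^2&\le E\,w_0(q)\,\ell_0(\bar e_{q,p},I_{q,p})\\
&\le E\,w_0(q)\,\ell_0(e_M,I_{q,p})+\delta_M\\
&\le E\,w_0(q)\sup_{|h|<2^{2-q}}\|e_M[x^h]-1_N\|_2^2+\delta_M\\
&\le E\,w_0(q)\big(\|\pi^M-1_N\|_2^2+3D_q\big)+\delta_M .
\end{aligned}$$
The last step holds because two probability vectors are at Euclidean distance at most $2^{1/2}$.

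Now $\pi^M=E(1_N\mid X^N)$, while $w_0(q)$ and $\bar e_{q,p}[x]$ are functions of $X^N$. Hence the left-hand side equals
$$E\,w_0(q)\|\bar e_{q,p}[x]-\pi^M\|_2^2+E\,w_0(q)\|\pi^M-1_N\|_2^2 .$$
Cancelling the common term yields
$$E\,w_0(q)\|\bar e_{q,p}[x]-\pi^M\|_2^2\le3E\,w_0(q)D_q+\delta_M,\qquad p\in\mathcal P_q.\tag{5}$$

By convexity and the definition of $\hat\pi$,
$$\|\hat\pi-\pi^M\|_2^2\le\sum_qw_0(q)\Big(2\cdot1\{|\eta_0|>2^{-q}\}+\sum_{p\in\mathcal P_q}\|\bar e_{q,p}[x]-\pi^M\|_2^2\Big).$$
Choose $q_0$ with $2^{2-q_0}\le\delta$. Since $D_q$ is nonincreasing in $q$,
$$\sum_qw_0(q)D_q\le D_{q_0}+2q_0\sum_qw_0(q)/q .$$
Together with (4) and (5), this gives
$$E\|\hat\pi-\pi^M\|_2^2\le2\omega_M+12\,(ED_{q_0}+2q_0\omega_M)+4M\delta_M .$$
By (2), (4) and Lemma 3, the upper limit is at most $12\epsilon$. As $\epsilon$ is arbitrary, $E\|\hat\pi-\pi^M\|_2^2\to0$.

*Case (B).* Put $a_s=(Y_{t-sB})$ and $b_s=(Y'_{t+sB})$ for all $s\in\mathbb Z$. Since $Y$ and $Y'$ are independent and stationary, the sequence $(a_s,b_s)$ is stationary. Its terms with $s\ge1$ are observed, and $x=a_0|_Nb_0$. Convexity and Lemma 4 give
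$$E\|\bar e[x]-1_N\|_2^2\le E\|e_M[x]-1_N\|_2^2+\delta_M .$$
The same cancellation as above yields
$$E\|\hat\pi-\pi^M\|_2^2\le3E\|e_M[x]-\pi^M\|_1+\delta_M .$$
By Lemma 3, again $E\|\hat\pi-\pi^M\|_2^2\to0$.

*Total variation.* For every $L$,
$$\|\hat\pi-\pi\|_1=2\sum_j(\pi_j-\hat\pi_j)_+\le2(2L+1)^{1/2}\|\hat\pi-\pi\|_2+2\sum_{|j-N|>L}\pi_j .$$
The expectation of the last sum does not depend on $M$, and it tends to zero as $L\to\infty$. With Lemma 2 we conclude that $E\|\hat\pi-\pi\|_1\to0$.

*Estimators and confidence sets.* The estimator $\hat k$ is a function of $X^N$, so
$$E\rho(\hat k-N)=E\sum_j\pi^M_j\rho(\hat k-j)=E\min_{|a|\le2M}\sum_j\pi_j\rho(a-j)+o(1).$$
The window contains all $a$ with $|a-N|\le M$. Hence the last expectation lies between $R$ and $E\min_{|a|\le M}\sum_j\pi_j(X^0)\rho(a-j)$, which decreases to $R$.

Let $\chi_j$ be the inclusion probabilities of the confidence set. Its coverage probability is
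$$E\sum_j\chi_j\pi^M_j=E\sum_j\chi_j\hat\pi_j+o(1)=1-\alpha+o(1).$$
If $\|\hat\pi-\pi\|_1\le\epsilon<\min(\alpha,1-\alpha)$, then
$$s_{\alpha+\epsilon}(\pi)\le s_\alpha(\hat\pi)\le s_{\alpha-\epsilon}(\pi).$$
The function $\alpha\mapsto s_\alpha(\pi)$ is finite and convex on $(0,1)$, hence continuous, and its law does not depend on $n$. This proves the assertion on the size. ∎

*Proof of Theorems 1 and 4 and Corollary 1.* Our choice of $M$ gives $2TB=o(n)$. Apply Lemma 6 and Theorem 3 to each change. The pair of processes is $(\mu_{i-1}+Y,\mu_i+Y)$ in Theorem 1, and $(Y^{(i-1)},Y^{(i)})$ in Theorem 4. This proves everything except the lower bound (ii).

For (ii), move the origin to $k_i$ and let $N$ be uniform on $\{-L,\dots,L\}$. Given the other parameters, the data are a function of $X^N$ and, in Theorem 4, of processes independent of $(N,X^N)$. The average risk of any estimator is therefore at least the Bayes risk
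$$E\inf_a\sum_j\pi^L_j\rho(a-j)\ge R-E\|\pi^L-\pi(X^N)\|_1 .$$
By Lemma 2, the right-hand side tends to $R$. ∎

*Proof of Theorem 2.* (i) We construct a random Cantor set. Let $A_1=[0,1]$ and $\sigma_1=1$. Suppose that $A_i$ is a union of closed intervals of length $\sigma_i$ with disjoint interiors, and let $P_i$ be the uniform law on $A_i$. Choose $n_i>n_{i-1}$, where $n_0=1$, such that $n_i\ge i^3$ and $|\Delta_{n_i}|\le\sigma_i/i^3$.

Cut each interval of $A_i$ into at least $in_i^2$ equal cells, of length less than $|\Delta_{n_i}|$. Cut each cell into $in_i$ equal closed parts, and keep one of them, chosen uniformly and independently for the different cells. The kept parts form $A_{i+1}$. All numbers of subdivisions are chosen nonrandomly.

The laws $P_i$ converge weakly to a random law $P$ on $\bigcap_iA_i$. A draw from $P$ is obtained by choosing a cell uniformly at each stage. The probabilities below include the randomness of $P$, and the sample size is $n_i$.

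Given $A_i$, the $n_i$ noise variables come from different cells with probability at least $1-1/i$. In that case they are independent and uniform on their cells. So their joint law is within total variation distance $1/i$ of $P_i^{\otimes n_i}$.

With noise law $P_i$, moving the change by one step alters the law of the data by at most $|\Delta_{n_i}|/\sigma_i\le i^{-3}$ in total variation. Divide the possible change-points into blocks of length $i^2$. The laws within one block are within distance $1/i$ of each other, and any value of $\bar k$ is within distance $i$ of at most $2i+1$ change-points. Hence
$$\operatorname{pr}(|\bar k-k|\le i)=O(1/i).$$

On the other hand, every $Y_t$ lies in $A_{i+1}$, while $Y_t+\Delta_{n_i}$ lies outside the cell of $Y_t$. The parts kept in the other cells are independent of $Y_t$, given $A_i$ and the cell of $Y_t$. A point lies in at most two parts, so
$$\operatorname{pr}(Y_t+\Delta_{n_i}\in A_{i+1})\le2/(in_i).$$
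Thus the number of observations in $A_{i+1}$ equals $k$ with probability at least $1-2/i$.

Both error bounds are summable along the perfect squares $i$. For almost every $P$, the corresponding conditional probabilities therefore tend to zero along this subsequence. Any such $P$ has the required properties.

(ii) By ergodic decomposition and dominated convergence, the tests are consistent for all stationary noise. Let $Y^{[0]}$ consist of independent standard normal variables, and let $h_1=1$.

Given $Y^{[i-1]}$ and $h_i>0$, choose $n_i>n_{i-1}$ such that the test rejects with probability at least $1-1/i$ for each of the two series
$$Y^{[i-1]}_t+h_i1\{t>k\},\qquad Y^{[i-1]}_t+h_i1\{t\le k\},\qquad t=1,\dots,n_i,$$
where $k$ is uniform on $\{0,\dots,n_i-1\}$. This is possible by dominated convergence, writing $k=\lfloor n_i\tau\rfloor$ with $\tau$ uniform on $(0,1)$.

Obtain $Y^{[i]}$ by adding to $Y^{[i-1]}$ an independent square wave with uniformly distributed phase. The wave takes the values $0$ and $h_i$ on alternating runs of length $n_i$. Then $Y^{[i]}$ is stationary, and the test rejects its first $n_i$ values with probability at least $1-1/i$. Put $h_{i+1}=\min\{h_i/2,\ 1/(in_i^{1/2})\}$.

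The limit $Y=\lim_iY^{[i]}$ is stationary and differs from $Y^{[i]}$ by at most $2h_{i+1}$ in each coordinate. Conditionally on all the waves, both processes are Gaussian with identity covariance. So the laws of their first $n_i$ values differ by at most $h_{i+1}n_i^{1/2}\le1/i$ in total variation. The test therefore rejects $Y_1,\dots,Y_{n_i}$ with probability at least $1-2/i$. By Fatou's lemma, the upper limit of the rejection probability is one for almost every ergodic component of $Y$. ∎
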